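\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb,bm}
\usepackage{hyperref}

\renewcommand{\k}{\kappa}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wQ}{\widehat{Q}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\wJ}{\hat{J}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\fX}{\mathsf{X}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Fold and cusp bifurcations via approximate solutions]{Fold and cusp bifurcations in mass action networks via Gale duality for approximate solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banaji recently showed that the defining, nondegeneracy and transversality conditions for fold and cusp bifurcations of a mass action network, apart from the condition of simple degeneracy, can be checked on a Gale dual system of equations. We give a short, self-contained proof of this theorem in full. Each condition, or its negation, says that the equilibrium equations can be solved to a prescribed order along a curve or a family of curves. Gale duality carries such approximate solutions back and forth just as it does exact ones. No derivative of either system has to be computed, and the argument extends to swallowtail points and all higher degeneracies with one-dimensional kernel.

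\vspace{0.5cm}
\noindent
{\bf MSC.} 37G10, 92E20, 34C23
\end{abstract}

\maketitle

\section{Introduction}

Fold and cusp bifurcations organise the parameter regions in which a reaction network has several equilibria. Confirming such a bifurcation means checking conditions on derivatives of the vector field up to third order \cite{GS,Kuz}, and this becomes laborious as the network grows. For networks with mass action kinetics, Banaji and Feliu \cite{BF} used Gale duality to replace the equilibrium equations by {\bf alternative equations}, which often have far fewer variables; a related construction is due to M\"uller and Regensburger \cite{MR}. It is shown in \cite{BF} that the two systems have corresponding solutions and corresponding Jacobian kernels.

Banaji \cite[Theorem~23]{Ban} went on to prove that the two systems also agree on the higher order conditions for folds and cusps, transversality included. His proof, the only earlier one we know of, computes the second and third derivatives of both systems in closed form. Using results of \cite{BF} and three preparatory lemmas, it turns each condition into a question of membership of a certain hyperplane. The resulting expressions are then compared in four further lemmas, one for each condition.

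Here we prove the same theorem from two observations. First, each condition, or its negation, asserts that the equations have an {\em approximate solution}: a map of two auxiliary variables which satisfies them as far as three or four specified Taylor coefficients are concerned. Second, the alternative equations are obtained by changing coordinates on a cone, taking logarithms and solving a linear system. Each of these steps applies to approximate solutions as well as to exact ones. The proof uses only Taylor's formula and linear algebra, and it re-derives the facts from \cite{BF} needed to state the theorem.

Both observations have precedents. Detecting a singularity by a curve along which a map vanishes to high order is the {\em test curve model} of Porteous, Ronga and Gaffney; see \cite{Gaf,Por} and the account in \cite{BSz}. To treat transversality we add one variable, kept to first order, as is usual for infinitesimal deformations. That Gale duality preserves more than the set of solutions was shown by Bihan and Sottile \cite{BS}, who obtained an isomorphism of schemes for Laurent polynomial systems; a local version is used to study multiplicities in \cite{BDF}. Our Lemma~\ref{lem:duality} is an elementary counterpart of their theorem which allows for moving parameters, partitions and conservation laws, and its proof follows the derivation of the alternative equations in \cite{BF}. Our contribution is to combine these ideas so that the computations in \cite{Ban} are no longer needed.

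Section~\ref{sec:example} shows the mechanism in a small network. Section~\ref{sec:prelim} fixes the bifurcation conditions and the notion of an approximate solution, and Section~\ref{sec:MA} recalls the alternative equations. Theorem~\ref{thm:main} is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:conc} extends it to higher degeneracies.

\section{A motivating example}
\label{sec:example}

\begin{example}
We take the network of \cite[Example~1]{Ban}, with rate constants as indicated:
\[
\fX_1 \xrightarrow{\,6\,} \mathsf{0}\,,\qquad \mathsf{0} \xrightarrow{\,1\,} \fX_1+\fX_2\,,\qquad \fX_1+\fX_2 \xrightarrow{\,1\,} 3\fX_1\,,\qquad 2\fX_1 \xrightarrow{\,3\,} 3\fX_1\,.
\]
Its vector field is $g(x)=(1-6x_1+2x_1x_2+3x_1^2,\ 1-x_1x_2)$. At the equilibrium $(1,1)$ the Jacobian matrix has eigenvalues $0$ and $1$. The alternative equation $f(\alpha)=0$, $\alpha\in(0,1)$, and the map $F$ which recovers the concentrations, are given by
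\[
f(\alpha)=\frac{(4\alpha-1)^2}{\alpha(1-\alpha)}\,,\qquad F(\alpha)=\left(\frac{2\alpha+1}{6\alpha},\ \frac{6\alpha}{2\alpha+1}\right),\qquad\mbox{so that}\quad g(F(\alpha))=\left(\frac{1-\alpha}{12\alpha}f(\alpha),\ 0\right).
\]
Thus a curve $\alpha(t)$ through $1/4$ along which $f=O(t^k)$ gives a curve through $(1,1)$ along which $g=O(t^k)$. Conversely, if $g(x(t))=O(t^k)$ and $x(0)=(1,1)$, then $x(t)=F(\alpha(t))+O(t^k)$ with $\alpha=1/(6x_1-2)$, and so $f(\alpha(t))=O(t^k)$. The zero of $f$ is exactly double, so no curve through $(1,1)$ with nonzero velocity achieves $k=3$. By Lemma~\ref{lem:tests}(a) below, this is precisely the nondegeneracy condition for a fold.
\end{example}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
The positive orthant is $\R^n_+$, the standard basis vectors are $e_i$, and $\circ$ is the entrywise product. Quotients, logarithms and exponentials of vectors are also entrywise. For a positive vector $u$ and a real matrix $M$ we put $u^M:=\exp(M\ln u)$. Matrices may be empty: $\R^0$ and $\R^0_+$ are single points, an empty product is $1$, and an empty system of equations always holds.

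\subsection{Conditions for fold and cusp bifurcations}
\label{sec:conditions}
Let $U$ be open in a finite-dimensional affine space with direction space $T$, let $V\subseteq\R^m$ be open, and let $f\colon U\times V\to T$ be a smooth family of vector fields vanishing at $p_0=(y_0,\beta_0)$. All derivatives in this subsection are taken at $p_0$. Put $J:=f_y$, $B:=f_{yy}$ and $C:=f_{yyy}$, and assume that $\ker J$ is spanned by a single vector $q\neq0$. For fixed $i,j\in\{1,\ldots,m\}$, the conditions of \cite{Ban} are as follows; the last two are defined only when B2 holds.
\begin{enumerate}
\item[B1.] $p_0$ is {\bf simply degenerate}: zero is an algebraically simple eigenvalue of $J$, and is its only eigenvalue with zero real part.
\item[B2.] $B(q,q)\in\im J$.
\item[B3.] $f_\beta e_i\notin\im J$.
\item[B4.] $C(q,q,q)-3B(q,v)\notin\im J$, where $Jv=B(q,q)$.
\item[B5.] For each $(a_1,a_2)\neq(0,0)$, with $b:=a_1e_i+a_2e_j$, either $f_\beta b\notin\im J$, or else
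\[
f_{y\beta}(q,b)-B(q,v)\notin\im J\,,\quad\mbox{where } Jv=f_\beta b\,.
\]
\end{enumerate}
The choices of $v$ and $q$ are immaterial. Indeed, $v$ is determined up to a multiple of $q$, and $B(q,q)\in\im J$ by B2; while rescaling $q$ only rescales the vectors being tested. Keeping $i,j$ fixed loses nothing, as the versions of B3 and B5 ``for some $i,j$'' follow by quantifying.

Write B2${}^c$ for the negation of B2. A {\bf nondegenerate fold bifurcation} is a point satisfying B1 and B2${}^c$; it is {\bf unfolded transversally} by $\beta_i$ when B3 holds. A {\bf nondegenerate cusp bifurcation} is a point satisfying B1, B2 and B4; it is {\bf unfolded transversally} by $\{\beta_i,\beta_j\}$ when B5 holds.

\subsection{Approximate solutions}
By a {\bf germ} in a set $X$ we mean a smooth $X$-valued map defined near the origin of the $(s,t)$-plane. Let $\Lambda$ be a finite set of monomials in $s,t$ which contains $1$ and contains every monomial dividing one of its members. Germs $u,u'$ are {\bf congruent}, written $u\equiv u'$, if each monomial of $\Lambda$ has the same coefficient in their Taylor series at the origin. For $\Lambda=\{1\}$ this just says $u(0)=u'(0)$. Congruences obey two rules.
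\begin{enumerate}
\item[R1.] If $u\equiv u'$ and $\Phi$ is smooth, then $\Phi(u)\equiv\Phi(u')$. For, by the chain rule, the coefficient of a monomial in $\Phi(u)$ depends only on the coefficients of its divisors in $u$. In particular, a diffeomorphism turns a congruence into an equivalent one.
\item[R2.] If $Mu\equiv c$, with $M$ a constant matrix and $c$ a constant vector, then $u$ is congruent to a germ $u'$ with $Mu'=c$ exactly. Take for $u'$ the sum of those Taylor terms of $u$ whose monomials lie in $\Lambda$.
\end{enumerate}

Suppose that $t\in\Lambda$ and $b\in\R^m$. We say that $f$ {\bf passes the test} $(\Lambda,b)$ at $p_0$ if there is a germ $y$ in $U$ with
\[
y(0)=y_0\,,\qquad y_t(0)\neq0\,,\qquad f(y,\beta_0+sb)\equiv0\,.
\]
The coefficient of $t$ in this congruence shows that $y_t(0)\in\ker J$.

\section{Mass action systems: original and alternative equations}
\label{sec:MA}

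The constructions in this section are those of \cite{Ban,BF}.

\subsection{Basic definitions}
A mass action network with $n$ species, $m$ reactions and rate constants $\k\in\R^m_+$ evolves according to
\begin{equation}
\label{eq:ODE}
\dot x=g(x,\k):=\Gamma(\k\circ x^A)\,,
\end{equation}
where the stoichiometric matrix $\Gamma$ is $n\times m$, of rank $r$, and the exponent matrix $A$ is $m\times n$. Choose an $(n-r)\times n$ matrix $Z$ with $\ker Z=\im\Gamma$. The {\bf positive stoichiometric classes} are the nonempty sets $S_K:=\{x\in\R^n_+ : Zx=K\}$. Restricting $g$ gives a family of vector fields $\tilde g_K\colon S_K\times\R^m_+\to\im\Gamma$, and by a bifurcation of \eqref{eq:ODE} on $S_K$ we mean one of $\tilde g_K$.

\subsection{Partitions and matrices}
Let $\mP=\{P_1,\ldots,P_p\}$ be a partition of $\{1,\ldots,m\}$ such that $\ker\Gamma$ is the direct sum of its projections onto the coordinate subspaces of the blocks. (The partition with one block always qualifies.) Let $\bm{1}_\mP$ be the $m\times p$ matrix whose columns are the indicator vectors of the blocks, and put
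\[
L:=[A\,|\,\bm{1}_\mP]\,,\qquad d:=\dim\ker L\,.
\]
Choose a matrix $W$ whose rows form a basis of $\ker L^\top$, a matrix $Q$ whose columns form a basis of $\ker L$, and a matrix $G$ with $LGL=L$. Let $\wQ$ and $\wG$ consist of the first $n$ rows of $Q$ and $G$. We have $\ker W=\im L$, and $LGu=u$ for $u\in\im L$. Hence
\begin{equation}
\label{eq:linear}
Lz=u\quad\Longleftrightarrow\quad Wu=0\ \mbox{ and }\ z=Gu+Q\nu\ \mbox{ for some }\nu\in\R^d\,.
\end{equation}
Moreover $\wQ$ is injective: the columns of $\bm{1}_\mP$ are independent, so a vector of $\ker L$ whose first $n$ entries vanish is zero.

\subsection{The alternative equations}
Assume that the cone $\mC:=\ker\Gamma\cap\R^m_+$ is nonempty, as it must be if there is a positive equilibrium. Write $c_l$ and $\mC_l$ for the projections of $c\in\mC$ and of $\mC$ onto the coordinate subspace of $P_l$, so that $\mC=\mC_1+\cdots+\mC_p$. For each $l$, choose a flat cross section $\mC_l\cap\{\sigma_l=1\}$, where $\sigma_l$ is linear and positive on $\mC_l$. Parameterise it by an affine bijection $h^{(l)}$ from an open set $Y_l\subseteq\R^{\dim\mC_l-1}$. Put $Y:=Y_1\times\cdots\times Y_p$ and $h(\alpha):=\sum_lh^{(l)}(\alpha^{(l)})$. Then
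\begin{equation}
\label{eq:cone}
Y\times\R^p_+\longrightarrow\mC\,,\qquad(\alpha,\lambda)\longmapsto(\bm{1}_\mP\lambda)\circ h(\alpha)=\sum_l\lambda_lh^{(l)}(\alpha^{(l)})
\end{equation}
is a diffeomorphism, with inverse given by $\lambda_l=\sigma_l(c_l)$ and $\alpha^{(l)}=(h^{(l)})^{-1}(c_l/\lambda_l)$.

For $y=(\alpha,\mu)\in Y\times\R^d_+$, define
\[
F(y,\k):=(h(\alpha)/\k)^{\wG}\circ\mu^{\wQ}\,,\qquad
f_K(y,\k):=\left(\begin{array}{c}h(\alpha)^W-\k^W\\ ZF(y,\k)-K\end{array}\right).
\]
The {\bf alternative equations} are $f_K(y,\k)=0$. There are $m-r-p+d$ of them, in the same number of unknowns.

\section{Main result}
\label{sec:main}

{\bf Notation and assumptions.} Let $\hat p_0=(x_0,\k_0)\in\R^n_+\times\R^m_+$ be a zero of $g$, and let $K=Zx_0$. Let $y_0$ be the unique zero of $f_K(\cdot,\k_0)$ with $F(y_0,\k_0)=x_0$, and put $p_0=(y_0,\k_0)$. Let $J$ be the derivative of $f_K$ with respect to $y$ at $p_0$, and let $\wJ\colon\im\Gamma\to\im\Gamma$ be the derivative of $\tilde g_K$ with respect to $x$ at $\hat p_0$. We assume that $\ker J$, equivalently $\ker\wJ$, is one-dimensional. The existence and uniqueness of $y_0$ is the case $\Lambda=\{1\}$ of Lemma~\ref{lem:duality}, and the equivalence is Lemma~\ref{lem:same}(a); neither lemma uses the assumption.

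\begin{theorem}[Banaji \cite{Ban}]
\label{thm:main}
For any $i,j\in\{1,\ldots,m\}$, the families $\tilde g_K$ at $\hat p_0$ and $f_K$ at $p_0$ satisfy exactly the same conditions among B2, B3, B4 and B5. Hence:
\begin{enumerate}
\item Suppose that $\hat p_0$ is simply degenerate for $\tilde g_K$. Then \eqref{eq:ODE} has a nondegenerate fold bifurcation at $\hat p_0$, unfolded transversally by $\k_i$, exactly when $f_K$ satisfies B2$\,^c$ and B3 at $p_0$. It has a nondegenerate cusp bifurcation at $\hat p_0$, unfolded transversally by $\{\k_i,\k_j\}$, exactly when $f_K$ satisfies B2, B4 and B5 at $p_0$.
\item Suppose, in addition, that $p_0$ is simply degenerate for $f_K$. Then \eqref{eq:ODE} has either of these bifurcations at $\hat p_0$ exactly when $f_K$ has the same bifurcation at $p_0$, unfolded transversally by the same rate constants.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tests} below, each of B2--B5 is decided by which tests a family passes. By Lemma~\ref{lem:same}(b), $\tilde g_K$ and $f_K$ pass the same tests. Claims (1) and (2) then follow from the definitions, as their hypotheses supply B1.
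\end{proof}

\subsection{The bifurcation conditions as tests}

The first lemma concerns an arbitrary family.

\begin{lemma}
\label{lem:tests}
Let $f$ and $p_0$ be as in Section~\ref{sec:conditions}. Then:
\begin{enumerate}
\item[(a)] B2 holds if and only if $f$ passes $(\{1,t,t^2\},0)$.
\item[(b)] B3 fails if and only if $f$ passes $(\{1,t,s\},e_i)$.
\item[(c)] Given B2, B4 fails if and only if $f$ passes $(\{1,t,t^2,t^3\},0)$.
\item[(d)] Given B2, B5 fails if and only if $f$ passes $(\{1,t,s,st\},a_1e_i+a_2e_j)$ for some $(a_1,a_2)\neq(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Lambda=\{1,t,t^2,t^3\}$, the germs with $y(0)=y_0$ and $y_t(0)\neq0$ are, up to congruence, $y=y_0+tq-\frac{t^2}{2}v-\frac{t^3}{6}w$, where $q,v,w\in T$ are arbitrary with $q\neq0$. Taylor's formula gives
\[
f(y,\beta_0)\equiv t\,Jq+\frac{t^2}{2}\big[B(q,q)-Jv\big]+\frac{t^3}{6}\big[C(q,q,q)-3B(q,v)-Jw\big]\,.
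\]
For $\Lambda=\{1,t,s,st\}$ they are $y=y_0+tq-sv-stw$, and
\[
f(y,\beta_0+sb)\equiv t\,Jq+s\big[f_\beta b-Jv\big]+st\big[f_{y\beta}(q,b)-B(q,v)-Jw\big]\,.
\]
In each expansion the first coefficient vanishes exactly when $q$ spans $\ker J$. Asking for a $v$ which makes the second coefficient vanish too gives (a) and (b). Asking for $v$ and $w$ which make all three vanish gives (c) and (d), since B4 and B5 do not depend on the choices of $q$ and $v$.
\end{proof}

\subsection{Gale duality for approximate solutions}

\begin{lemma}
\label{lem:duality}
Fix $\Lambda$ and a germ $\k$ in $\R^m_+$. The relation $x\equiv F(y,\k)$ is a bijection between
\begin{itemize}
\item congruence classes of germs $y$ in $Y\times\R^d_+$ with $f_K(y,\k)\equiv0$, and
\item congruence classes of germs $x$ in $S_K$ with $g(x,\k)\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use R1 freely. Fix a germ $x$ in $\R^n_+$, and consider the congruence
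\begin{equation}
\label{eq:master}
\k\circ x^A\equiv(\bm{1}_\mP\lambda)\circ h(\alpha)
\end{equation}
for unknown germs $\alpha$ in $Y$ and $\lambda$ in $\R^p_+$. We read it in two ways.

{\em On the cone.} By R2, $g(x,\k)\equiv0$ if and only if $\k\circ x^A$ is congruent to a germ in $\ker\Gamma$. Such a germ is positive at the origin, so it is a germ in $\mC$. As \eqref{eq:cone} is a diffeomorphism, $g(x,\k)\equiv0$ if and only if \eqref{eq:master} has a solution, and the solution is then unique up to congruence.

{\em In logarithms.} Since $\ln(\bm{1}_\mP\lambda)=\bm{1}_\mP\ln\lambda$, the congruence \eqref{eq:master} is equivalent to
\[
Lz\equiv u\,,\qquad\mbox{where}\quad z:=(\ln x,-\ln\lambda)\,,\quad u:=\ln(h(\alpha)/\k)\,.
\]
Apply \eqref{eq:linear} to the coefficient of each monomial in $\Lambda$. This shows that $Lz\equiv u$ if and only if $Wu\equiv0$ and $z\equiv Gu+Q\ln\mu$ for some germ $\mu$ in $\R^d_+$. The last $p$ rows of the latter congruence merely determine $\lambda$. Exponentiating the others, we see that a given $\alpha$ extends to a solution $(\alpha,\lambda)$ of \eqref{eq:master} if and only if, for some $\mu$,
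\begin{equation}
\label{eq:dual}
h(\alpha)^W\equiv\k^W\qquad\mbox{and}\qquad x\equiv F((\alpha,\mu),\k)\,.
\end{equation}
As $\wQ$ is injective, $x$ and $\alpha$ determine $\mu$ up to congruence.

Together, the two readings show that $g(x,\k)\equiv0$ if and only if \eqref{eq:dual} has a solution $y=(\alpha,\mu)$, which is then unique up to congruence. Given \eqref{eq:dual}, the remaining rows of $f_K(y,\k)\equiv0$ state that $Zx\equiv K$. By R2, this holds if and only if $x$ is congruent to a germ in $S_K$.
\end{proof}

\begin{lemma}
\label{lem:same}
{\rm(a)} $F_y(p_0)$ maps $\ker J$ isomorphically onto $\ker\wJ$. {\rm(b)} $f_K$ passes a test at $p_0$ if and only if $\tilde g_K$ passes it at $\hat p_0$.
\end{lemma}

\begin{proof}
Let $t\in\Lambda$ and $\k=\k_0+sb$, and let $y$ and $x$ correspond under Lemma~\ref{lem:duality}. By the definition of $y_0$, we have $y(0)=y_0$ if and only if $x(0)=x_0$. In that case, since $\k$ does not involve $t$,
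\begin{equation}
\label{eq:velocity}
x_t(0)=F_y(p_0)\,y_t(0)\,.
\end{equation}
For $\Lambda=\{1,t\}$, the classes of solutions through $y_0$ and $x_0$ are those of $y_0+tq$ with $q\in\ker J$, and of $x_0+t\hat q$ with $\hat q\in\ker\wJ$. So Lemma~\ref{lem:duality} and \eqref{eq:velocity} give (a). For general $\Lambda$ we have $y_t(0)\in\ker J$, so (a) and \eqref{eq:velocity} show that $y_t(0)\neq0$ if and only if $x_t(0)\neq0$. This gives (b).
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{A corollary and conclusions}
\label{sec:conc}

\subsection{Higher degeneracies}
Lemma~\ref{lem:same} applies to every test, so it yields more than Theorem~\ref{thm:main}. To say what, we recall the Lyapunov--Schmidt reduction \cite{GS} of a family $f$ as in Section~\ref{sec:conditions}. Take affine coordinates $y=(\xi,\eta)$ centred at $y_0$ in which $\ker J$ is the $\xi$-axis. Take linear coordinates $f=(f_1,f_2)$ on the target, with $f_1$ scalar, in which $\im J$ is given by the vanishing of the first coordinate. Then $\partial_\eta f_2(p_0)$ is invertible, so $f_2=0$ can be solved locally as $\eta=\psi(\xi,\beta)$. The {\bf reduced function} is $\phi(\xi,\beta):=f_1(\xi,\psi(\xi,\beta),\beta)$.

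\begin{corollary}
\label{cor:higher}
Let $\phi$ and $\hat\phi$ be reduced functions of $f_K$ at $p_0$ and of $\tilde g_K$ at $\hat p_0$. Then $\phi(\cdot,\k_0)$ and $\hat\phi(\cdot,\k_0)$ vanish to the same order at $0$. If this order is $k+1<\infty$, then for each $b\in\R^m$,
\[
\phi_\k(\xi,\k_0)\,b=O(\xi^k)\quad\Longleftrightarrow\quad\hat\phi_\k(\xi,\k_0)\,b=O(\xi^k)\,.
\]
\end{corollary}

\begin{proof}
In the reduction above, $(\xi,\eta,\beta)\mapsto(\xi,f_2,\beta)$ is a local diffeomorphism. So, by R1, germs through $p_0$ satisfy $f\equiv0$ if and only if $\eta\equiv\psi(\xi,\beta)$ and $\phi(\xi,\beta)\equiv0$. For a solution as in a test, $y_t(0)\in\ker J$ is nonzero exactly when $\xi_t(0)\neq0$. Thus a family passes the same tests as its reduced function. By Lemma~\ref{lem:same}(b), $\phi$ and $\hat\phi$ pass the same tests.

If $\xi(0)=0$ and $\xi_t(0)\neq0$, then substituting $\xi=\xi(0,t)$ preserves orders of vanishing. Hence $\phi$ passes $(\{1,t,\ldots,t^k\},0)$ if and only if $\phi(\xi,\k_0)=O(\xi^{k+1})$. In that case $\phi_\xi(\xi,\k_0)=O(\xi^k)$, and so
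\[
\partial_s\big[\phi(\xi(s,t),\k_0+sb)\big]_{s=0}=\phi_\k(\xi(0,t),\k_0)\,b+O(t^k)\,.
\]
Therefore $\phi$ passes $(\{1,t,\ldots,t^k,s,st,\ldots,st^{k-1}\},b)$ if and only if $\phi_\k(\xi,\k_0)\,b=O(\xi^k)$. The same statements hold for $\hat\phi$.
\end{proof}

A set of $k$ rate constants unfolds a zero of order $k+1$ transversally when $\phi_\k(\xi,\k_0)\,b=O(\xi^k)$ holds for no nonzero $b$ in the span of their directions. So the original and alternative equations also agree on swallowtail points ($k=3$), butterfly points ($k=4$), and so on, and on which rate constants unfold them.

\subsection{Closing remarks}
The proof never uses that $\Gamma$ and $A$ have integer entries, so it covers real exponents without change. The tests see only the equilibrium equations, and not the spectrum of the Jacobian matrix. This is why B1 remains a separate hypothesis, as it must by the Bogdanov--Takens example in \cite{Ban}. Finally, the computations in \cite{Ban} also produce explicit formulae for B2--B5 in terms of the network data, which are used there to study $\mP$-toric networks. Our argument bypasses these formulae and does not recover them.

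\end{document}
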